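\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\MR}{{\mathbb R}}
\newcommand{\ME}{{\mathbb E}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\bx}{{\boldsymbol x}}
\newcommand{\by}{{\boldsymbol y}}
\newcommand{\bu}{{\boldsymbol u}}
\newcommand{\bv}{{\boldsymbol v}}
\newcommand{\bw}{{\boldsymbol w}}
\newcommand{\ve}{\varepsilon}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\const}{\mathrm{const}}

\begin{document}
\title{Continuous Inextendibility of the Liouville Solution and of Other
Conformally Flat Space-times}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Liouville solutions in General Relativity with a scalar field are known to
be maximally extended along geodesics. We prove that they have no extension
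even with a merely continuous metric. This includes the solution with the
time-like naked singularity, which is not globally hyperbolic. The result
follows from a necessary condition for extendibility of an arbitrary conformally
flat metric on an arbitrary domain of Minkowski space of dimension $n\ge3$. No
symmetry, causality condition, or regularity of the boundary is assumed. We also
prove that the metric $P^\nu\eta$, on a component of the set $P>0$, has no
continuous extension for any polynomial $P$, unless $\nu=0$ or $-2/\nu$ is a
positive integer. None of these exceptions can be removed.
\end{abstract}

\section{Introduction}
An exact solution of Einstein's equations describes a whole space-time only if
it is not a part of a larger one. Whether this is so depends on the regularity
required of the larger metric. Divergence of curvature forbids twice
differentiable extensions, but it does not forbid continuous ones.

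Afanasev and Katanaev \cite{AK1,AK2} found the Liouville solution for a scalar
field with an exponential potential,
\begin{equation}\label{liouville}
 g_{\alpha\beta}=(s+c)\eta_{\alpha\beta},\qquad
 s:=\eta_{\alpha\beta}x^\alpha x^\beta>-c,\qquad c\in\MR .
\end{equation}
For $c>0$, it continues an accelerating Friedmann universe through the zero of
the scale factor into a region bounded by a time-like naked singularity. In
\cite{AK2}, they integrated the geodesic equations and showed that the solution
is global: incomplete geodesics end at curvature singularities. For the opposite
sign of the potential, the conformal factor is $c-s$, and the solution describes
a black hole \cite{AK3}. The geodesic analysis excludes $C^2$ extensions. It
cannot exclude continuous ones, because a totally geodesic two-dimensional slice
of (\ref{liouville}) does extend continuously through the singularity (see
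section \ref{scomp}).

The study of continuous inextendibility was started by Sbierski \cite{Sb18} for
the Minkowski and Schwarzschild metrics. Time-like geodesic completeness is a
sufficient condition \cite{GLS,MS}, but metric (\ref{liouville}) is incomplete.
For Friedmann metrics, continuous extensions were constructed in \cite{GL},
Lipschitz extensions were excluded in the presence of particle horizons in
\cite{Sb22}, and continuous ones were excluded for classes without particle
horizons in \cite{Sb23,Ling}. Le \cite{Le} introduced an obstruction based on
volumes of small causal diamonds, under causality assumptions on the extension.
Gunara \cite{Gu1} removed these assumptions for space-like ends at which a
conformal factor collapses. These are the results closest to ours. For $c\le0$,
metric (\ref{liouville}) is of Friedmann type and so belongs to the subject of
these papers. For $c>0$, there is no Cauchy surface, and the boundary of an
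extension need not be achronal. The time-like ring singularity of the Kerr
metric was recently shown to be inextendible \cite{Gu2}, but the proof uses
closed causal curves, which are absent here. We know of no earlier treatment of
the case $c>0$.

In the present paper, we consider all metrics $\Phi\eta$ on all domains of
Minkowski space of dimension $n\ge3$. We show that a continuous extension can
exist only if, at some boundary point, the conformal factor vanishes or diverges
more slowly than any power of the distance (Theorem \ref{tmain}). The boundary
may be time-like, null, space-like, or irregular, and its points at infinity are
included. It follows that all Liouville solutions are inextendible, and that
they remain so after multiplication by any continuous function lying between two
positive constants (Theorem \ref{tliou}). Then we treat all powers of
polynomials (Theorem \ref{tpoly}).

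The method is to magnify a hypothetical extension near a boundary point. On each
scale, the transition to the coordinates $x^\alpha$ is close to a conformal map.
The maps on successive scales differ almost by a dilation, and this determines
their growth.

\section{Notation and extensions}
We consider Minkowski space $\MR^{1,n-1}$, $n\ge3$, with
$\eta:=\operatorname{diag}(+1,-1,\dots,-1)$, and write
$x\cdot y:=\eta_{\alpha\beta}x^\alpha y^\beta$ and $s(x):=x\cdot x$. Let $\CC$
be the closed future cone and $\CC^\circ$ its interior. The relations $x\le y$
and $x\ll y$ mean $y-x\in\CC$ and $y-x\in\CC^\circ$, respectively. Two points
are \emph{null related} if their difference is null or zero. The closed and open
diamonds are
\[
 J(a,b):=\{x:a\le x\le b\},\qquad I(a,b):=\{x:a\ll x\ll b\}.
\]
The symbol $|\cdot|$ denotes the Euclidean norm, or the Lebesgue measure of a
set.

The space-time is a nonempty connected open set $M\subset\MR^{1,n-1}$ with metric
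\[
 g:=\Phi\eta,
\]
where $\Phi$ is continuous and positive on $M$. Its \emph{continuous extension}
is a connected Hausdorff smooth $n$-manifold $\tilde M$ with a continuous
nondegenerate Lorentzian metric $\tilde g$, together with a $C^1$ embedding
$\iota:M\to\tilde M$ such that $\iota^*\tilde g=g$ and $\iota(M)\ne\tilde M$.
Nothing else is required. In particular, $\tilde M$ need not be time orientable
or satisfy any causality condition or field equation.

To include infinity, we use the standard conformal compactification. Let
$Y=(Y^+,Y^\alpha,Y^-)\in\MR^{n+2}$ and
$\langle Y,Y\rangle:=\eta_{\alpha\beta}Y^\alpha Y^\beta-Y^+Y^-$. This form
induces a Lorentzian metric $h$ on the compact manifold
\[
 \ME:=\{Y:\langle Y,Y\rangle=0,\ |Y|=1\}.
\]
Put $X(x):=\big(1,x,s(x)\big)$. The map $x\mapsto X/|X|$ identifies Minkowski
space with the part $Y^+>0$ of $\ME$. There $Y^+=1/|X|$ and $h=|X|^{-2}\eta$.
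Therefore,
\begin{equation}\label{omega}
 g=\Omega^2h,\qquad \Omega:=\sqrt\Phi\,|X| .
\end{equation}
The boundary $\partial M$ is always taken in $\ME$. Its points are finite if
$Y^+>0$ and lie at infinity if $Y^+=0$. Distances in $\ME$ are measured in the
Riemannian metric induced by the Euclidean one. For $x\in M$ and
$q\in\partial M$, we put
\[
 d_q(x):=\dist(x,q),\qquad \delta(x):=\dist(x,\ME\setminus M)\le d_q(x).
\]

By a \emph{M\"obius map} we mean a composition $A$ of Poincar\'e
transformations, dilations, and inversions $x\mapsto x/s(x)$. On a connected
open set where $A$ is defined, it is represented by a matrix
$\hat A\in\mathbb O(2,n)$:
\begin{equation}\label{matrix}
 \hat AX(y)=\sigma(y)X(Ay),\qquad \sigma(y)=Y^+\big(\hat AX(y)\big)>0,
\end{equation}
the inequality fixing the sign of $\hat A$. Since $\langle dX,dX\rangle=\eta$,
we have
\begin{equation}\label{pull}
 A^*\eta=\sigma^{-2}\eta,\qquad A^*h=|\hat AX|^{-2}\eta .
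\end{equation}

\section{Conformal maps of almost flat metrics}\label{srig}
Uniform closeness of a metric to $\eta$ gives no control of derivatives, so
Liouville's theorem on conformal maps cannot be applied directly. We use the
following substitute.

\begin{lemma}\label{lrig}
Let $n\ge3$, $a\ll b$, $D:=I(a,b)$, and let $U$ be a convex open neighbourhood
of $J(a,b)$. Let continuous Lorentzian metrics $g_k$ converge to $\eta$
uniformly on $U$, and let $F_k:U\to\MR^{1,n-1}$ be $C^1$ embeddings such that
$F_k^*\eta$ is a positive function times $g_k$. Then, for large $k$, there are
M\"obius maps $A_k:D\to F_k(U)$ such that $A_k^{-1}F_k$ and $F_k^{-1}A_k$
converge to the identity uniformly on compact subsets of $D$.
\end{lemma}

This is an approximate form of the Alexandrov--Zeeman theorem \cite{Al,Ze}, and
the parallelogram argument below is adapted from the classical proof. Related
stability theorems are due to Reshetnyak \cite{Re} for Euclidean conformal maps
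and to Gurov \cite{Gur} for Lorentz transformations. The confinement of diamonds
in the first step follows an idea of \cite{Sb18}. The proof occupies the rest of
this section and does not use these results.

\subsection{Images of diamonds}
Composing $F_k$ with the time reflection if necessary, we assume that it
preserves time orientation. All future directed $g_k$-causal vectors lie in the
cone
\[
 \CC_k:=\big\{v:|(v^1,\dots,v^{n-1})|\le(1+\ve_k)v^0\big\},\qquad \ve_k\to0 .
\]
The compact sets $W_k:=(a+\CC_k)\cap(b-\CC_k)$ shrink to $J(a,b)$. We take $k$
so large that $W_k\subset U$ and the segment $b_t:=a+t(b-a)$, $0\le t\le1$, is
$g_k$-time-like. Then
\begin{equation}\label{confine}
 J_k:=J(F_ka,F_kb)\subset F_k(W_k).
\end{equation}
Indeed, put $J^t:=J(F_ka,F_kb_t)$, and suppose that $J^t\subset F_k(U)$. Every
point of $J^t$ lies on a causal broken line in $J^t$ joining the vertices. The
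preimage of this line is a $g_k$-causal curve from $a$ to $b_t$, and it stays in
$W_k$. So the conditions $J^t\subset F_k(U)$ and $J^t\subset F_k(W_k)$ are
equivalent. The compact set $J^t$ depends continuously on $t$. Hence the first
condition is open in $t$, and the second is closed. They hold at $t=0$, and
therefore at $t=1$.

Fix a free ultrafilter on the positive integers. Bold letters denote sequences,
and relations between them are understood to hold for almost all $k$ with
respect to the ultrafilter. For $\bu=(u_k)$, $u_k\in J_k$, the limit along the
ultrafilter
\[
 G\bu:=\lim F_k^{-1}u_k\in J(a,b)
\]
exists by (\ref{confine}). It has two properties:
\begin{equation}\label{order}
 \bu\le\bw\ \Rightarrow\ G\bu\le G\bw,\qquad\quad
 G\bu\ll G\bw\ \Rightarrow\ \bu\ll\bw .
\end{equation}
For the first, the segment $[u_k,w_k]$ lies in $J_k$, and its preimage is
$g_k$-causal. For the second, the segment $[F_k^{-1}u_k,F_k^{-1}w_k]$ lies in
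$U$ and is $g_k$-time-like for almost all $k$. In particular, $G$ takes null
related sequences to null related points.

\subsection{Null rays}
We send the upper vertex to infinity by the M\"obius map
\[
 B(y):=\frac{b-y}{s(b-y)}-\frac{b-a}{s(b-a)} .
\]
Inversion reverses the causal order on $\CC^\circ$. Therefore, $B$ maps the set
$\{a\le y\ll b\}$ onto $\CC$ and $D$ onto $\CC^\circ$, preserving $\le$ and
$\ll$ in both directions. For $x\in\CC$ and a future null vector $v\ne0$, we have
\[
 B^{-1}(x+tv)=b-\frac{u+tv}{s(u)+2t\,u\cdot v},\qquad
 u:=x+\frac{b-a}{s(b-a)},\quad t\ge0 .
\]
So the ray from $x$ in direction $v$ corresponds to the unique null segment
from $B^{-1}x$ to the generator $b-(0,\infty)v$ of the past light cone of $b$.

Let $B_k$ be the analogous map for the diamond $J_k$, and put
$\Psi_k:=B_kF_kB^{-1}$. Denote by $\Sigma$ the set of sequences $\bx$ in $\CC$
for which $G(B_k^{-1}x_k)\ll b$, and define
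\[
 \Gamma:\Sigma\to\CC,\qquad \Gamma\bx:=B\,G(B_k^{-1}x_k).
\]
The definitions and Eq.~(\ref{order}) give the following.
\begin{enumerate}
\item[(i)] If $0\le\bx\le\by$ and $\by\in\Sigma$, then $\bx\in\Sigma$ and
$\Gamma\bx\le\Gamma\by$.
\item[(ii)] If $\bx,\by\in\Sigma$ and $\Gamma\bx\ll\Gamma\by$, then $\bx\ll\by$.
\item[(iii)] $\Gamma0=0$, and $\Gamma(\Psi_ky_k)=y$ whenever
$y_k\to y\in\CC^\circ$.
\end{enumerate}

Let $\bx\in\Sigma$, and let $\bv$ be a \emph{null sequence}, that is, a sequence
of nonzero future null vectors. Let $z_k\in J_k$ be the endpoint of the segment
$B_k^{-1}(x_k+tv_k)$, $t\ge0$. The point $z:=G(z_k)$ is null related both to $b$
and to $y:=B^{-1}\Gamma\bx\ll b$. Hence $z\ne b$, and $z\in b-(0,\infty)\omega$
for a unique null vector $\omega$ with $\omega^0=1$.

If $\bx$ is changed, then the old and new points $z_k$ lie on one generator, so
their limits are null related. Null related points of a light cone lie on one
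generator. Thus $\omega=\omega(\bv)$ depends only on the directions of the
vectors $v_k$. By Eq.~(\ref{order}), the point $G\big(B_k^{-1}(x_k+v_k)\big)$
belongs to $J(y,z)$, which is the segment $[y,z]$. This leaves two
possibilities:
\begin{equation}\label{alt}
\begin{aligned}
 &\bx+\bv\in\Sigma &&\text{and}\quad
   \Gamma(\bx+\bv)-\Gamma\bx\in[0,\infty)\,\omega(\bv),\\
 &\bx+\bv\notin\Sigma &&\text{and}\quad
   G\big(B_k^{-1}(x_k+v_k)\big)\in b-(0,\infty)\,\omega(\bv).
\end{aligned}
\end{equation}
We put $\Delta_\bv(\bx):=\Gamma(\bx+\bv)-\Gamma\bx$ in the first case and
$\Delta_\bv(\bx):=\infty$ in the second.

\subsection{Additivity}
Let $\bv,\bw$ be null sequences with $\omega(\bv)\ne\omega(\bw)$, and let
$\bx,\bx+\bw\in\Sigma$. Then
\begin{equation}\label{par}
 \Delta_\bv(\bx+\bw)=\Delta_\bv(\bx).
\end{equation}
If $\bx+\bv\notin\Sigma$, both sides are infinite by (i). If
$\bx+\bv\in\Sigma$, then $\bx+\bv+\bw\in\Sigma$ as well, since otherwise
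Eq.~(\ref{alt}) would put its limit point on two different generators. Now
\[
 \Delta_\bv(\bx)+\Delta_\bw(\bx+\bv)=\Delta_\bw(\bx)+\Delta_\bv(\bx+\bw),
\]
and Eq.~(\ref{par}) follows from linear independence of $\omega(\bv)$ and
$\omega(\bw)$.

Next, let $\bx,\by\in\Sigma$ and $\Gamma\bx\ll\Gamma\by$. By (ii),
$\bu:=\by-\bx$ is time-like. Take any null sequence $\bw$, and multiply $w_k$ by
$s(u_k)/(2u_k\cdot w_k)$. Then $\bw':=\bu-\bw$ is also a null sequence, and
$\bx+\bw\in\Sigma$ by (i). Equation (\ref{alt}) yields
\begin{equation}\label{dec}
 \Gamma\by-\Gamma\bx=\alpha\,\omega(\bw)+\alpha'\omega(\bw'),\qquad
 \alpha,\alpha'>0,
\end{equation}
where the coefficients are positive because the left hand side is time-like. By
(iii), the left hand side can be any vector in $\CC^\circ$. So the values of
$\omega$ span $\MR^n$.

Here we use $n\ge3$. Given $\bv$, choose $\bw$ such that $\omega(\bw)$ is
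outside the plane spanned by $\Gamma\by-\Gamma\bx$ and $\omega(\bv)$. By
Eq.~(\ref{dec}), both $\omega(\bw)$ and $\omega(\bw')$ differ from
$\omega(\bv)$. Applying Eq.~(\ref{par}) twice, we get
$\Delta_\bv(\bx)=\Delta_\bv(\by)$. By (iii), one $\by$ can be chosen for both
$\bx$ and $0$. Therefore, $\Delta_\bv(\bx)=\Delta_\bv(0)$, which equals
$\Gamma\bv$ if $\bv\in\Sigma$.

Every nonzero element of $\Sigma$ is a null sequence or a sum of two null
sequences, which belong to $\Sigma$ by (i). Thus $\Sigma$ is closed under
addition, and $\Gamma$ is additive. Additivity gives
$\Gamma(t\bx)=t\Gamma\bx$ for rational $t\ge0$, and (i) extends this to all real
$t\ge0$.

\subsection{Construction of the M\"obius maps}
Choose a basis $e_1,\dots,e_n\in\CC^\circ$, and define linear maps $L_k$ by
$L_ke_i:=\Psi_ke_i$. They do not depend on the ultrafilter. Any vector can be
written as $y=y_+-y_-$, where $y_\pm$ are nonnegative combinations of the $e_i$.
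By (iii) and the previous subsection, $\Gamma(L_ky_\pm)=y_\pm$.

If $y\in\CC^\circ$, then $L_ky\in\CC^\circ$ for almost all $k$ by (ii).
Property (i) and additivity then give
\begin{equation}\label{lin}
 \Gamma(L_ky)=y,\qquad y\in\CC^\circ .
\end{equation}
If $y\notin\CC$, then $L_ky\notin\CC$ for almost all $k$ by (i). The ultrafilter
is arbitrary, so both statements on $L_ky$ hold for all large $k$.

Consequently, every limit point of the normalized quadratic forms
$s\circ L_k/\|s\circ L_k\|$ is nonnegative on time-like vectors and nonpositive
on space-like ones. It vanishes on the light cone, and so it is a positive
multiple of $s$. The map $T\mapsto s\circ T$ from matrices to quadratic forms is
a submersion at the identity. Hence $s\circ L_k=\lambda_k^2\,s\circ T_k$, where
$\lambda_k>0$ and $T_k\to1$. For large $k$, the map $\Lambda_k:=L_kT_k^{-1}$ is
therefore a dilation times a Lorentz transformation preserving $\CC$.

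Let $y_k\to y\in\CC^\circ$, and put $y^\pm:=y\pm\ve e_1$ with small $\ve>0$. For
large $k$, we have $T_ky^-\ll y_k\ll T_ky^+$, that is,
$L_ky^-\ll\Lambda_ky_k\ll L_ky^+$. Property (i) and Eq.~(\ref{lin}) give
$y^-\le\Gamma(\Lambda_ky_k)\le y^+$. Since $\ve$ is arbitrary,
$\Gamma(\Lambda_ky_k)=y$. In the other direction, (ii), (iii), and
Eq.~(\ref{lin}) give $L_ky^-\ll\Psi_ky_k\ll L_ky^+$, that is,
\[
 T_ky^-\ll\Lambda_k^{-1}\Psi_ky_k\ll T_ky^+ .
\]
So $\Lambda_k^{-1}\Psi_ky_k\to y$ along the ultrafilter.

Both limits hold for every free ultrafilter and every convergent sequence
$y_k$. This means locally uniform convergence in the usual sense. Thus the maps
$A_k:=B_k^{-1}\Lambda_kB$, which take $D$ onto $I(F_ka,F_kb)\subset F_k(U)$, have
the required properties. Lemma \ref{lrig} is proved.

\section{The conformal factor of an extendible metric}\label{smain}
In this section, we suppose that $(M,\Phi\eta)$ has a continuous extension.

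\subsection{Rescaling near a boundary point}
Since $\tilde M$ is connected, the open set $\iota(M)$ has a boundary point.
Take a chart around it, and take a point of $\iota(M)$ very close to it. The
largest open coordinate ball about the latter point contained in $\iota(M)$ has
a boundary point $p\notin\iota(M)$. We make an affine change of coordinates such
that $p=0$ and $\tilde g(0)=\eta$. The ball becomes an ellipsoid. Let $H$ be the
open half-space containing it and tangent to it at $0$. Every compact subset of
$H$ is mapped into the ellipsoid by all sufficiently strong contractions about
$0$.

Whatever the causal type of its boundary, $H$ contains a time-like vector $e$.
Changing the sign of all coordinates if necessary, we take $e\in\CC^\circ$. For
small $\rho>0$, put
\[
 a:=(1-\rho)e,\qquad b:=(1+\rho)e,\qquad \theta:=1-\rho/2 .
\]
Then $J(a,b)$ has a convex open neighbourhood $U$ with compact closure in $H$,
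and both $e$ and $\theta e$ lie in $D=I(a,b)$. For large $k$, we define on $U$
\[
 F_k(y):=\iota^{-1}(\theta^ky),\qquad
 (g_k)_{\alpha\beta}(y):=\tilde g_{\alpha\beta}(\theta^ky).
\]
We have $F_k^*g=\theta^{2k}g_k$, and $g_k\to\eta$ uniformly. Lemma \ref{lrig}
yields M\"obius maps $A_k:D\to M$. Let $\hat A_k$ and $\sigma_k$ be as in
Eq.~(\ref{matrix}). We need two properties of these maps.

The first concerns volume. Let $K\subset D$ be a closed Euclidean ball, and let
$K_-$ and $K_+$ be slightly smaller and slightly larger concentric balls. By the
lemma, $F_kK_-\subset A_kK\subset F_kK_+$ for large $k$. Since
$\theta^{-nk}\Vol_g(F_kK_\pm)\to|K_\pm|$, we get
\begin{equation}\label{vol}
 \theta^{-nk}\Vol_g(A_kK)\to|K| .
\end{equation}

The second relates successive scales:
\begin{equation}\label{step}
 S_k:=\hat A_k^{-1}\hat A_{k+1}\to
 S:=\operatorname{diag}(\theta^{-1},1,\dots,1,\theta).
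\end{equation}
To prove it, note that $F_{k+1}(y)=F_k(\theta y)$. For $y$ in the nonempty open
set $D\cap\theta^{-1}D$, the lemma gives
\[
 A_k^{-1}A_{k+1}y=(A_k^{-1}F_k)\big(\theta F_{k+1}^{-1}A_{k+1}y\big)\to\theta y .
\]
Since $X(\theta y)=\theta SX(y)$, this means that
$S_kX(y)=\mu_k(y)\big(SX(y)+o(1)\big)$ with some $\mu_k(y)>0$. The components of
$X$ are linearly independent polynomials. So we can choose points
$y_0,\dots,y_{n+2}$ in this set such that $X(y_1),\dots,X(y_{n+2})$ is a basis
and all coordinates of $X(y_0)$ in it are nonzero. Applying $S_k$ to the
expansion of $X(y_0)$, we find $\mu_k(y_i)/\mu_k(y_0)\to1$ for all $i$. Hence
$S_k/\mu_k(y_0)\to S$. Finally, $|\det S_k|=\det S=1$ implies $\mu_k(y_0)\to1$.

\subsection{Growth of the matrices}
The operator norms of $S$ and of its exterior square both equal $\theta^{-1}$.
Equation (\ref{step}) therefore gives
\begin{equation}\label{upper}
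 \|\hat A_k\|\le\theta^{-k+o(k)},\qquad
 \|{\textstyle\bigwedge^2}\hat A_k\|\le\theta^{-k+o(k)} .
\end{equation}

For a lower bound, we use the invariant cone argument familiar from the
Poincar\'e--Perron theory of difference equations. Put $\ve_k:=\|S_k-S\|$, and
choose $k_0$ such that $1+4\ve_k<\theta^{-1}$ for $k\ge k_0$. Consider the
covectors
\[
 \zeta:=Y^+\circ\hat A_{k_0}^{-1},\qquad
 \zeta_k:=\zeta\circ\hat A_k=\alpha_kY^++\zeta_k',
\]
where $\zeta_k'$ has no $Y^+$ component. They satisfy
$\zeta_{k+1}=\zeta_k\circ S_k$. As long as
$\kappa_k:=|\zeta_k'|/|\alpha_k|\le1$, we have
\[
 \Big|\frac{\alpha_{k+1}}{\alpha_k}-\frac1\theta\Big|\le2\ve_k,\qquad
 \kappa_{k+1}\le\frac{\kappa_k+2\ve_k}{\theta^{-1}-2\ve_k} .
\]
Since $\kappa_{k_0}=0$, induction gives $\kappa_k\le1$ for all $k\ge k_0$. Then
$\limsup\kappa_k\le\theta\limsup\kappa_k$, so $\kappa_k\to0$. Also
$\alpha_k=\theta^{-k+o(k)}$. The $Y^+$ component of $X(y)$ equals one, and $D$
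is bounded. Hence $\zeta\big(\hat A_kX(y)\big)=\alpha_k\big(1+o(1)\big)$
uniformly on $D$. Together with Eq.~(\ref{upper}), this proves
\begin{equation}\label{norm}
 |\hat A_kX(y)|=\theta^{-k+o(k)}\qquad\text{uniformly on }D .
\end{equation}

As a map into $\ME$, $A_k$ equals $Z/|Z|$, where $Z:=\hat A_kX$. By
Eqs.~(\ref{upper}) and (\ref{norm}), its derivative along a Euclidean unit
vector $v$ has norm
\[
 \frac{|Z\wedge\partial_vZ|}{|Z|^2}\le\theta^{k+o(k)} .
\]
On the compact manifold $\ME$, the volume of $h$ is comparable to the Riemannian
volume. So, by Eq.~(\ref{pull}), the Jacobian of $A_k$ is comparable to
$|Z|^{-n}=\theta^{nk+o(k)}$. Each of the $n$ singular values of $dA_k$ is at
most $\theta^{k+o(k)}$, and their product is $\theta^{nk+o(k)}$. Therefore,
\emph{all singular values of $dA_k$ equal $\theta^{k+o(k)}$, uniformly on $D$}.
In particular, the Lorentz boosts contained in $A_k$ contribute only factors
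$\theta^{o(k)}$.

\subsection{The boundary point}
The diameter of $A_k(D)$ is at most $\theta^{k+o(k)}$. For large $k$, the sets
$A_k(D)$ and $A_{k+1}(D)$ both contain the point $F_k(\theta e)=F_{k+1}(e)$.
Summing the diameters, we see that these sets converge to a point $q\in\ME$, and
\begin{equation}\label{dq}
 d_q(A_ky)\le\theta^{k+o(k)}\qquad\text{uniformly on }D .
\end{equation}
If $q$ belonged to $M$, then the sequence $\iota(F_ke)=\theta^ke$ would converge
both to $\iota(q)$ and to $p\notin\iota(M)$. This is impossible in a Hausdorff
manifold. So $q\in\partial M$.

Fix a closed ball $K\subset D$ and a larger concentric ball $K_+\subset D$. Any
path from $A_kK$ to $\ME\setminus M$ has to cross $A_k(K_+\setminus K)$. By the
lower bound on singular values, its length is at least $\theta^{k+o(k)}$. Thus
both $\delta$ and $d_q$ equal $\theta^{k+o(k)}$ on $A_kK$.

Finally, Eqs.~(\ref{omega}) and (\ref{pull}) give
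\[
 \Vol_g(A_kK)=\int_K\left(\frac{\Omega(A_ky)}{|\hat A_kX(y)|}\right)^ndy .
\]
By the mean value theorem and Eqs.~(\ref{vol}) and (\ref{norm}), there is a
point $x_k\in A_kK$ with $\Omega(x_k)=\theta^{o(k)}$. We have proved the
following statement.

\begin{theorem}\label{tmain}
Let $M$ be a connected open subset of $\MR^{1,n-1}$, $n\ge3$, and let $\Phi$ be
continuous and positive on $M$. If $(M,\Phi\eta)$ has a continuous extension,
then there are a point $q\in\partial M$, finite or at infinity, and a sequence
$x_k\to q$ in $M$ such that
\[
 \frac{\ln\delta(x_k)}{\ln d_q(x_k)}\to1,\qquad
 \frac{\ln\Omega(x_k)}{\ln d_q(x_k)}\to0 .
\]
\end{theorem}

Along this sequence, $d_q^\alpha(d_q/\delta)^\beta=d_q^{\alpha+o(1)}$, whereas
$\Omega^{\pm1}=d_q^{o(1)}$. This gives a convenient test.

\begin{corollary}\label{ctest}
Suppose that near each $q\in\partial M$ one of the functions $\Omega$,
$\Omega^{-1}$ is bounded by $\const\cdot d_q^\alpha(d_q/\delta)^\beta$, where
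$\alpha>0$ and $\beta\ge0$ may depend on $q$. Then $(M,\Phi\eta)$ has no
continuous extension.
\end{corollary}

For example, the test applies to every bounded component of the set $\Phi>0$,
where $\Phi$ is any H\"older continuous function on Minkowski space.

\section{Inextendibility of the Liouville metrics}
\subsection{The Liouville solutions}
Let $M$ be a connected component of the set $s+c\ne0$, and let $\Phi$ lie
between two positive constant multiples of $|s+c|^\nu$, where $\nu>0$. We
introduce the linear function $\ell:=Y^-+cY^+$. On $M\subset\ME$, we have
$s+c=\ell/Y^+$ and $|X|=1/Y^+$. So $\Omega^2$ is comparable to
\[
 \frac{|\ell|^\nu}{(Y^+)^{\nu+2}} .
\]
If $q\in\partial M$ is finite, then $\ell(q)=0$, and
$\Omega^2\le\const\cdot d_q^\nu$ near $q$.

Let $q$ lie at infinity. Then $Y^+\le d_q$ on $M$. We claim that
$|\ell|\ge\const\cdot\delta$ near $q$, with a positive constant. This is clear
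if $\ell(q)\ne0$. Suppose that $\ell(q)=0$. If the differential of $\ell$ on
$\ME$ also vanished at $q$, then $\ell$ would vanish on the hyperplane tangent
to the null cone at $q$. It would then be proportional to
$\langle q,\cdot\rangle$. But $\ell=-2\langle(1,0,c),\cdot\rangle$, and
$(1,0,c)$ is not proportional to $q$, because $Y^+(q)=0$. So $q$ is a simple
zero, and $|\ell|$ is comparable to the distance from the zero set of $\ell$.
This set does not meet $M$, and the claim follows. Consequently,
\[
 \Omega^{-2}\le\const\cdot d_q^2\,(d_q/\delta)^\nu .
\]
Corollary \ref{ctest} applies at all boundary points, and we obtain the following
result.

\begin{theorem}\label{tliou}
Let $n\ge3$, $c\in\MR$, $\nu>0$, and let $M$ be a connected component of the set
$s+c\ne0$. If $\Phi$ is continuous and $\Phi/|s+c|^\nu$ lies between two
positive constants on $M$, then $(M,\Phi\eta)$ has no continuous extension.
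\end{theorem}

The case $n=4$, $\nu=1$ contains every Liouville solution (\ref{liouville}),
including the naked singularity, and also the black hole solution
$(c-s)\eta$ of \cite{AK3}. The factor $\Phi$ is not required to be Lorentz
invariant, so the conclusion does not depend on symmetry or on integrability of
geodesics.

\subsection{Polynomial conformal factors}
Now let $P$ be any real polynomial of degree $m$, let $M$ be a connected
component of the set $P>0$, and let $\Phi=P^\nu$. We assume that $\nu\ne0$ and
that $-2/\nu$ is not a positive integer. Suppose that there is a continuous
extension, and consider the maps $A_k$ and the point $q$ from section
\ref{smain}.

If $q$ is finite, then $P(q)=0$. So $\Omega$ or $\Omega^{-1}$ is bounded by
$\const\cdot d_q^{|\nu|/2}$ near $q$, which contradicts Theorem \ref{tmain}.
Hence $Y^+(q)=0$. At infinity, a general polynomial need not pass the test of
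Corollary \ref{ctest}, and we use Eq.~(\ref{vol}) in full.

Let $V_m$ be the finite-dimensional space spanned by products of $m$ factors
taken from $1$, $y^\alpha$, and $s(y)$. Its elements have degree at most $2m$.
If an element has degree greater than $m$, then its leading homogeneous part is
divisible by $s$. By Eq.~(\ref{matrix}),
\[
 \sigma_k\in V_1,\qquad P_k:=\sigma_k^m\,(P\circ A_k)\in V_m .
\]
Both polynomials are positive on $D$, and Eq.~(\ref{pull}) gives
\[
 A_k^*g=P_k^\nu\,\sigma_k^{-m\nu-2}\,\eta .
\]

Take any subsequence along which $\sigma_k/\|\sigma_k\|$ and $P_k/\|P_k\|$
converge. The limits $\sigma_*\in V_1$ and $P_*\in V_m$ are nonzero and
nonnegative on $D$. For every closed ball $K\subset D$ free of their zeros,
Eq.~(\ref{vol}) reads
\[
 N_k\left[\int_K\big(P_*^\nu\sigma_*^{-m\nu-2}\big)^{n/2}dy+o(1)\right]\to|K|,
\]
where the numbers $N_k$ do not depend on $K$. So the integrand has the same mean
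value on all such balls, and it is constant. Its logarithmic derivative gives
the polynomial identity
\begin{equation}\label{ident}
 \sigma_*\,dP_*=\mu P_*\,d\sigma_*,\qquad \mu:=m+2/\nu .
\end{equation}

Suppose that $\sigma_*$ is not constant. Then it is irreducible, because either
it has degree one, or its leading part is a multiple of $s$, which is
irreducible for $n\ge3$. Write $P_*=\sigma_*^lR$, where $\sigma_*$ does not
divide $R$. Equation (\ref{ident}) becomes
\[
 \sigma_*\,dR=(\mu-l)R\,d\sigma_* .
\]
The polynomial $\sigma_*$ divides neither $R$ nor any of its own nonzero partial
derivatives. Therefore, $\mu=l$, and $R$ is constant. So $2/\nu=l-m$ is an
integer, and it is positive by our assumption on $\nu$. Thus
$\sigma_*^l\in V_m$ with $l>m$. If $\sigma_*$ has degree two, then the degree of
$\sigma_*^l$ exceeds $2m$. If it has degree one, then the leading part of
$\sigma_*^l$ has degree greater than $m$ and is not divisible by $s$. Both cases
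are impossible.

So every limit $\sigma_*$ is a positive constant. In terms of the covectors
$\xi_k:=Y^+\circ\hat A_k$, this means that $\xi_k/|\xi_k|\to Y^+$. Since
$\xi_{k+1}=\xi_k\circ S_k$, Eq.~(\ref{step}) gives
$|\xi_{k+1}|/|\xi_k|\to\theta^{-1}$. Hence $\sigma_k(e)=\theta^{-k+o(k)}$, and,
by Eq.~(\ref{norm}),
\[
 Y^+(A_ke)=\frac{\sigma_k(e)}{|\hat A_kX(e)|}=\theta^{o(k)} .
\]
On the other hand, $Y^+(q)=0$ and Eq.~(\ref{dq}) imply
$Y^+(A_ke)\le\theta^{k+o(k)}$. This contradiction proves the next theorem.

\begin{theorem}\label{tpoly}
Let $n\ge3$, let $P$ be a real polynomial on $\MR^{1,n-1}$, and let $M$ be a
connected component of the set $P>0$. If
$\nu\notin\{0\}\cup\{-2/l:l=1,2,\dots\}$, then $(M,P^\nu\eta)$ has no continuous
extension.
\end{theorem}

In particular, every Liouville metric
$\big(\phi_0(x^0)+\dots+\phi_{n-1}(x^{n-1})\big)\eta$ with polynomial functions
$\phi_\alpha$ is inextendible on each component where the sum is positive.

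\section{Comparison with extendible metrics}\label{scomp}
Three examples show that the restrictions on dimension, rate, and exponent are
necessary.

First, consider the totally geodesic slice $x^2=x^3=0$ of the naked singularity
solution, $c>0$. In the coordinates $u:=x^0-x^1$, $v:=x^0+x^1$, its metric is
$(uv+c)\,du\,dv$. Its curvature is proportional to $c/(uv+c)^3$ and diverges at
the singular boundary. For $v>0$, we replace $u$ by $w:=(uv+c)^2$. The metric
becomes
\[
 \frac{dv\,dw}{2v}-\frac{\sqrt w\,(\sqrt w-c)}{v^2}\,dv^2 .
\]
We attach the region $v>0$, $w\le0$, with the metric given by the first term
alone. The result is a Hausdorff surface with a continuous nondegenerate metric.
Similar extensions of two-dimensional Friedmann metrics appear in \cite{GL}. So
all three theorems fail for $n=2$, and a solution which is global in the
geodesic sense can have a continuous extension.

Second, let $M:=\MR^{1,n-1}\setminus\{0\}$ and $r:=|x|$. Take a smooth
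nondecreasing function $\ve:(0,\infty)\to(0,1/2]$ which tends to zero with $r$,
and put
\[
 \Phi:=f(r)^2,\qquad f(r):=\exp\left(\pm\int_1^r\frac{\ve(t)}t\,dt\right).
\]
The map $y:=f(r)x$ is a diffeomorphism of $M$ onto itself. Its differential is
$f\,(1\pm\ve\Pi)$, where $\Pi$ is the Euclidean projector on the radial
direction. So the components of $g$ in the coordinates $y$ tend to
$\eta_{\alpha\beta}$ as $y\to0$, and the origin can be added. For $r<1$, we have
$f^{\pm1}\le r^{\ve(r)}$, and $\ve$ may tend to zero as slowly as we wish. At
infinity, $\Omega\ge|X|^{1/2}$, so the test of Corollary \ref{ctest} is passed
there. Thus the power $d_q^\alpha$ in this test cannot be replaced by any
function of the form $d_q^{o(1)}$.

Third, take $P=(x^0)^l$ on the half-space $x^0>0$. For $\nu=0$, we get half of
Minkowski space. For $\nu=-2/l$, we get the metric $\eta/(x^0)^2$ of the flat
chart of de Sitter space. Both extend analytically. So no exceptional exponent
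in Theorem \ref{tpoly} can be omitted.

\section{Conclusion}
We have proved that the Liouville solutions are maximal in the class of all
continuous Lorentzian metrics. The smooth continuation of the Friedmann universe
through the zero of the scale factor, found in \cite{AK1,AK2}, therefore cannot
be carried further, either through the naked singularity or at infinity.

The proof uses neither geodesics nor the field equations. In dimension at least
three, light cones determine the conformal coordinates on each scale almost up
to a M\"obius map. Volume then forces the conformal factor to vary more slowly
than any power. This applies to boundaries of every causal type, and it settles
the question for all positive powers of polynomials.

The condition of Theorem \ref{tmain} is necessary for an extension, and we do
not claim that it is sufficient. Conformal flatness is used essentially in
Lemma \ref{lrig}. Perturbations of the Liouville solution with nonzero Weyl
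tensor are not covered and require a separate study.

\end{document}
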